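\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Conventions}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Tautological classes of $d$-gonal curves]{Tautological classes on Jacobians and products of $d$-gonal curves with a total ramification point}
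\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the moduli space of genus $g$ curves with a degree $d$ map to the line which is totally ramified over infinity and simply ramified elsewhere. For all $g$ and $d$ we determine the tautological Chow ring of the universal Jacobian. It has an explicit monomial basis and injects into cohomology. Every relation follows from the vanishing of one modified diagonal and from the $\mathfrak{sl}_2$ action. For $d=3$ the same ring is found on a very general fiber. We also determine the tautological rings of all powers of the universal curve in Leray degrees up to $g/3$. The case $d=2$ is Tavakol's description for hyperelliptic curves.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Tavakol \cite{T} found all tautological relations on powers of the universal hyperelliptic curve and traced them to the universal Jacobian. He asked what happens for other curves with special linear systems, starting with trigonal curves. His proof that no relation is missing uses the intersection pairing on a fiber. Beyond the hyperelliptic case this pairing no longer suffices, because the Gross--Schoen cycle is nonzero but is homologically trivial on each fiber. In this article we prove that the known relations are complete for a family of spaces which contains curves of every gonality.

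Fix $g\ge 1$ and $d\ge 2$. Let $\W=\W_{g,d}$ be the moduli space of pairs $(C,\phi)$, where $C$ is a smooth curve of genus $g$ and $\phi:C\to\PP^1$ has degree $d$, has a single pole $o$, and is simply ramified away from $o$. Critical values may coincide, and we do not divide by automorphisms of $\PP^1$. When $d=2$ the curve is hyperelliptic and $o$ is a Weierstra{\ss} point, as in \cite{T}. Let $\pi:\CC\to\W$ be the universal curve, $K$ its relative canonical class and $\J$ its Jacobian. There are three sources of relations:
\begin{itemize}
\item the equalities $K^2=K\cdot o=o^2=0$;
\item the vanishing of the modified diagonal on $\CC^{d+1}$;
\item the Beauville decomposition and the $\mathfrak{sl}_2$ action on $\J$, which give in particular the degree $g+1$ relation of \cite{T}.
\end{itemize}

By the first of these, the tautological ring $R^*(\J)$ is generated by Polishchuk's classes
$$p_n\in \CH^n_{(n-1)}(\J),\qquad q_n\in\CH^n_{(n)}(\J),\qquad n\ge 1.$$
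Here $p_1=-\theta$, while $p_2$ and $q_2$ govern the Gross--Schoen and Faber--Pandharipande cycles. Give $p_n$ the \emph{weight} $n$ and $q_n$ the weight $n+1$. A \emph{standard monomial} is a monomial of weight at most $g$ in the ring
$$\CP=\QQ[p_1,\dots,p_{d-1},q_1,\dots,q_{d-2}].$$
For a class in $\CH^k_{(j)}(\J)$ we call $j$ the \emph{level} and $2k-j$ the \emph{fiber degree}. Let $\CP_{>2g}$ be the part of $\CP$ of fiber degree greater than $2g$, and let $\D$ be Polishchuk's differential operator, recalled in \eqref{D}.

\begin{thm}\label{A}
For all $g\ge1$ and $d\ge 2$ the standard monomials form a basis of $R^*(\J)$, and
$$R^*(\J)=\CP\Big/\sum_{k\ge 0}\D^k(\CP_{>2g}).$$
The cycle class map $R^*(\J)\to H^*(\J)$ is injective.
\end{thm}

\begin{cor}\label{Hilb}
The dimension of $R^k_{(j)}(\J)$ is the coefficient of $t^gu^kv^j$ in
$$\prod_{n=1}^{d-1}\frac{1}{(1-t^nu^nv^{n-1})(1-t^nu^{n-1}v^{n-1})}.$$
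The ring $R^*(\J)$ is Gorenstein if and only if $d=2$ or $g=1$.
\end{cor}

Let $R^*(\CC^n)$ be the ring generated by the diagonals and the pull-backs of $K$ and $o$. It is also graded by the level, which is the degree on $\W$ in the Leray decomposition.

\begin{thm}\label{B}
If $3j\le g$, then for every $n$ the level $j$ part of $R^*(\CC^n)$ injects into cohomology. It is given explicitly by formula \eqref{Tn}.
\end{thm}

For $d=2$ all classes have level zero, so this contains the description of $R^*(\CC^n)$ in \cite{T}. For trigonal curves we can also pass from the family to a fiber.

\begin{thm}\label{C}
If $(C,\phi)\in\W_{g,3}$ is very general, then $R^*(\J)$ restricts isomorphically onto the tautological Chow ring of the Jacobian of $(C,o)$. The classes $\theta^ap_2^bq_1^c$ with $a+2b+2c\le g$ form a basis.
\end{thm}

The relations themselves are not new. Beauville \cite{B} introduced the tautological ring of a Jacobian. Polishchuk \cite{P1,P2} found the operator $\D$ and its link with Hamiltonian vector fields in the plane, and he conjectured that the resulting relations are complete for a generic curve modulo algebraic equivalence. Yin \cite{Y1} extended the theory to families. Relations imposed by linear systems were found by Colombo and van Geemen \cite{CvG}, Herbaut \cite{H}, van der Geer and Kouvidakis \cite{GK} and Moonen \cite{M}; for their formulation by modified diagonals see \cite{MY,V}. In the opposite direction, individual tautological zero-cycles on very general curves were shown to be nonzero in \cite{GG,Y2,Z}.

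Our main task is to prove linear independence. We use the abelian cycles of Church and Farb \cite{CF}, which are tori in the moduli space of pointed curves. These tori do not come with a lift to $\W$. The new ingredient is Proposition \ref{transfer}: the cycles built from chains of fewer than $d$ handles detect classes on $\W$ all the same. It is proved by taking residues on a space of rational nodal covers and averaging over the ways of placing the nodes on the sheets.

\begin{con}
We work over $\C$. Chow groups are taken modulo rational equivalence and with rational coefficients. Cohomology has complex coefficients. We write $\V=R^1\pi_*\C$, identify its fiber $V$ with $H_1(C,\C)$, and treat $V$ as odd in all sign rules.
\end{con}

\section{Tautological classes on the universal Jacobian}

The critical values are local coordinates on $\W$, so it is a smooth Deligne--Mumford stack. We have $\CH^k_{(j)}(\J)=0$ when $2k-j>2g$, by \cite{DM}. Multiplication by integers also gives a multiplicative decomposition
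$$H^*(\J)=\bigoplus_{i,j} H^j(\W,\wedge^i\V).$$
A cycle of level $j$ and fiber degree $i$ has its class in the summand $(i,j)$.

\begin{lem}\label{K2}
The class $\Psi=o^*K$ vanishes, and $K^2=K\cdot o=o^2=0$ on $\CC$.
\end{lem}

\begin{proof}
The bundle $\OO(d\,o)=\phi^*\OO(1)$ is trivial along $o$. Hence $\Psi=0$, which gives $K\cdot o=o^2=0$. Let $R$ be the divisor of zeros of $d\phi$. The second derivative of $\phi$ trivializes the square of the canonical bundle along $R$, so $K\cdot R=0$. Now use $K=R-(d+1)o$.
\end{proof}

Embed $\CC$ in $\J$ using $o$, and let $\mathcal F$ be the Fourier transform. The ring $R^*(\J)$ is the smallest subalgebra of $\CH^*(\J)$ which contains $[\CC]$ and is stable under $\mathcal F$ and the Beauville decomposition. By \cite{Y1} it is generated by $\Psi$ and the classes
$$p_{i,j}=\mathcal F\big(\theta^{(j-i+2)/2}\cdot[\CC]_{(j)}\big).$$
The restriction of $\theta$ to $\CC$ is $\frac12K+o+\frac12\Psi$, and its square is zero. Thus $p_{i,j}=0$ for $j>i$, and we are left with
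$$p_n=p_{n+1,n-1},\qquad q_n=p_{n,n},\qquad q_0=g.$$
If $\ell$ is the Poincar\'e class on $\CC\times_\W\J$, trivialized along $o$ and the zero section, then
\begin{equation}\label{pn}
p_n=\pi_*(\ell^{n+1})/(n+1)!.
\end{equation}

The lowering operator of $\mathfrak{sl}_2$ is the Pontryagin product with $-\theta^{g-1}/(g-1)!$. Its action on polynomials in the generators was computed in \cite{P2,Y1}; see also \cite[\S2]{T}. With the vanishings above the formula becomes
\begin{equation}\label{D}
\begin{split}
\D=\sum_{n\ge1}q_{n-1}\partial_{p_n}&-\frac12\sum_{m,n\ge1}\binom{m+n}{n}p_{m+n-1}\partial_{p_m}\partial_{p_n}\\
&-\sum_{m,n\ge1}\binom{m+n-1}{n}q_{m+n-1}\partial_{q_m}\partial_{p_n}.
\end{split}
\end{equation}
In particular $q_n=\D p_{n+1}$. In cohomology the lowering operator acts on the coefficients $\wedge^*\V$ by contraction with the symplectic form.

\section{The modified diagonal}

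On $\CC^n$ let $a_i$ be the divisor $x_i=o$, let $d_{i,k}$ be the diagonal $x_i=x_k$, and put $b_{i,k}=d_{i,k}-a_i-a_k$. The correspondences $a_1$, $b_{1,2}$ and $a_2$ are orthogonal projectors. Denote the middle one by $\pi_1$. It annihilates cycles supported on $o$. The \emph{modified diagonal} is $\Gamma_n=\pi_1^{\otimes n}(\Delta_n)$, where $\Delta_n\subset\CC^n$ is the small diagonal. The following relation is of the type studied in \cite{CvG,MY,V}. We give a proof which works in families.

\begin{prop}\label{MD}
We have $\Gamma_n=0$ for $n>d$. Moreover $p_n=0$ for $n\ge d$ and $q_n=0$ for $n\ge d-1$.
\end{prop}

\begin{proof}
For a partition $\Pi$ of $\{1,\dots,n\}$ with $m$ blocks, let $Z_\Pi\subset\CC^n$ be the $m$-fold fiber product of $\CC$ over $\PP^1\times\W$, embedded diagonally according to $\Pi$. It is finite, flat and generically \'etale over $\PP^1\times\W$. When $n>d$ a fiber of $\phi$ does not contain $n$ distinct points. M\"obius inversion on the generic fiber therefore gives an equality of cycles
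$$\sum_\Pi\ \prod_{I\in\Pi}(-1)^{|I|-1}(|I|-1)!\cdot[Z_\Pi]=0.$$
The cycle $Z_\Pi$ comes by flat pull-back from the small diagonal of $(\PP^1)^m$, whose class is $\sum_i\prod_{k\ne i}[\infty]_k$. So for $m\ge2$ it is equivalent to a cycle on which some coordinate equals $o$. The same then holds for the remaining term $\Delta_n$. Such a cycle is annihilated by $\pi_1^{\otimes n}$, and also by the product of the $n$ pull-backs of $\ell$. Hence $\Gamma_n=0$ and $\pi_*(\ell^n)=0$. The last assertion follows from $q_n=\D p_{n+1}$.
\end{proof}

From now on we regard \eqref{D} as an operator on $\CP$, by setting the missing variables equal to zero. We obtain a surjection
\begin{equation}\label{surj}
\CP/N\longrightarrow R^*(\J),\qquad N=\sum_{k\ge0}\D^k(\CP_{>2g}).
\end{equation}

\section{Relations coming from the $\mathfrak{sl}_2$ action}

The operator $\D$ becomes linear after a change of variables on the dual side.

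\begin{prop}\label{upper}
The dimension of $\CP/N$ is at most the number of standard monomials.
\end{prop}

\begin{proof}
Consider jets of parametrized plane curves
$$x(s)=\sum_{n=1}^{d-1}x_ns^n,\qquad y(s)=\sum_{n=1}^{d-1}y_ns^n \pmod{s^d},$$
and give $x_n,y_n$ weight $n$. Where $x_1\neq0$ we can write uniquely
$$y=\xi(x)\bmod x^d,\qquad \frac{dx}{ds}=x_1\exp\zeta(x)\bmod x^{d-1},$$
with $\xi=\sum_{n=1}^{d-1}\xi_nx^n/n!$ and $\zeta=\sum_{n=1}^{d-2}\zeta_nx^n/n!$. The functions $x_1,\xi_n,\zeta_n$ are coordinates on this open set, and $\xi_n,\zeta_n$ have weight zero. The vector field $E=\sum y_n\partial_{x_n}$ generates the shear $x\mapsto x+\epsilon y$. It therefore acts on coefficients by
\begin{equation}\label{shear}
E\xi=-\xi\xi',\qquad E(\log x_1+\zeta)=\xi'-\xi\zeta'.
\end{equation}

Put $G=\exp(\sum\xi_np_n+\sum\zeta_nq_n)$. To a linear form $\lambda$ on $\CP/N$ we attach
$$F_\lambda=x_1^g\,\lambda(G)\in\QQ[x_1^{\pm1},x_2,\dots,x_{d-1},y_1,\dots,y_{d-1}].$$
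This is a finite sum, it has weight $g$, and it determines $\lambda$. By \eqref{D} the quotient $\D G/G$ is linear in the $p_k$ and $q_k$. The coefficient of $p_k$ is that of $x^k/k!$ in $-\xi\xi'$. The coefficient of $q_k$, including $q_0=g$, is that of $x^k/k!$ in $\xi'-\xi\zeta'$. Comparing with \eqref{shear} we get
$$EF_\lambda=F_{\lambda\circ\D}.$$

The operator $\D$ preserves $N$ and lowers the fiber degree by two. Hence $\lambda\circ\D^{g+1}=0$ and $E^{g+1}F_\lambda=0$. Suppose that $F_\lambda$ has a pole of order $r>0$ along $x_1=0$. Applying $E$ raises the order to $r+1$ and multiplies the leading coefficient by $-ry_1$. So no power of $E$ could annihilate $F_\lambda$. Thus $F_\lambda$ is a polynomial of weight $g$.

The monomials of weight $g$ correspond bijectively to the standard monomials under $x_1\mapsto1$, $x_{n+1}\mapsto q_n$, $y_n\mapsto p_n$.
\end{proof}

\section{Surface bundles over tori}

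The cohomology classes of $p_n$ and $q_n$ make sense for any bundle of closed oriented surfaces with a section $o$. Indeed $\ell$ is the unique class in $H^1(\CC,\V)$ which vanishes on $o$ and is the canonical class in $H^1(C)\otimes H_1(C)$ on each fiber. Then $p_n$ is given by \eqref{pn}, and $q_n$ is the contraction of $p_{n+1}$.

\subsection{Connected sums}
A \emph{piece} is a surface bundle over a torus $T_a$ together with a trivial disc bundle inside it. Given several pieces, we remove these discs and glue the pieces to a fixed sphere with holes which carries the point $o$. We get a bundle over $T=\prod T_a$ with $\V=\bigoplus\V_a$, so
$$H^*(T,\wedge^*\V)=\bigotimes_a H^*(T_a,\wedge^*\V_a).$$
By its uniqueness, $\ell$ is pulled back from the family in which the sphere is collapsed to a point. On each piece it is the class $\ell$ of that piece. Consequently
\begin{equation}\label{add}
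p_n=\sum_ap_n^{(a)},\qquad q_n=\sum_aq_n^{(a)}\qquad(n\ge1),
\end{equation}
where the summands are the classes of the pieces.

\begin{lem}\label{tri}
Let $Q\in\CP$ be nonzero, and let $\gamma_1\cdots\gamma_r$ be a monomial of $Q$ with the largest number of factors, each $\gamma_a$ being a variable. Suppose that $\gamma_a$ is nonzero on the $a$-th piece for $1\le a\le r$. Then $Q$ is nonzero on the connected sum of these pieces and any further ones.
\end{lem}

\begin{proof}
Take the K\"unneth component which has the level and fiber degree of $\gamma_a$ in the $a$-th factor for $a\le r$, and degree zero in the other factors. By \eqref{add} a monomial contributes to it only if it has at least $r$ factors. A monomial of $Q$ which contributes thus has exactly one factor for each $a\le r$. A variable is determined by its level and fiber degree, so this monomial is $\gamma_1\cdots\gamma_r$. Its contribution is a positive multiple of $\bigotimes_a\gamma_a^{(a)}$.
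\end{proof}

\subsection{Chains of handles}\label{chains}
Let $Y$ be the space of $2g$ distinct points $z_1,w_1,\dots,z_g,w_g$ in $\C$. We call $z_i,w_i$ the \emph{feet} of the $i$-th \emph{handle}. Remove small discs around the feet from $\PP^1$ and insert the tubes $(z-z_i)(z'-w_i)=\delta$, with $\delta$ small and positive. This gives a genus $g$ surface bundle over $Y$ with the section $o=\infty$.

Divide the handles into ordered groups, called \emph{chains}. If the $a$-th chain has length $n$, number its handles $1,\dots,n$ and put
\begin{equation}\label{torus}
z_1=a,\qquad w_i=z_i+\epsilon^{2i-1},\qquad z_{i+1}=z_i+\epsilon^{2i}e^{2\pi\sqrt{-1}\,\vartheta_i}\quad(i<n).
\end{equation}
For small $\epsilon>0$, letting all the angles vary gives a torus $T_\epsilon\subset Y$. We call it a \emph{chain torus}. The bundle over it is a connected sum with one piece for each chain. These pieces are the nested abelian cycles of \cite{CF}, and the next computation is due to Church and Farb.

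\begin{lem}\label{CF}
On a chain of length $n$ the local system $\V$ is trivial. For a suitable symplectic basis $\alpha_i,\beta_i$ we have, up to nonzero constants,
\begin{align*}
p_n&=d\vartheta_1\cdots d\vartheta_{n-1}\otimes\alpha_1\wedge\dots\wedge\alpha_{n-1}\wedge\alpha_n\wedge\beta_n,\\
q_{n-1}&=d\vartheta_1\cdots d\vartheta_{n-1}\otimes\alpha_1\wedge\dots\wedge\alpha_{n-1}.
\end{align*}
\end{lem}

\begin{proof}
Pinch the circles $|z-z_i|=2\epsilon^{2i-1}$. They are separating, so $H_1$ does not change. We obtain fixed surfaces $E_1,\dots,E_n$ of genus one. A fixed point of $E_{i+1}$ is attached to a point of $E_i$ which runs once, with $\vartheta_i$, along the loop $\alpha_i$ around $z_i$. Hence $\V$ is trivial, and on $E_i$ we have
$$\ell=\ell_{E_i}+\sum_{k<i}d\vartheta_k\otimes\alpha_k.$$
Only $E_n$ contributes to $\pi_*(\ell^{n+1})$. This gives the first formula, and the second follows by contraction.
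\end{proof}

\section{Rational nodal covers}

\subsection{A space mapping to both $Y$ and $\W$}\label{XW}
Fix a polynomial $\phi_0$ of degree $d$ with $d-1$ distinct critical values. Its monodromy group is $S_d$, so its Galois closure $B\to\PP^1$ is a connected smooth projective curve with an action of $S_d$. Let $\Sigma\subset B$ be the preimage of the critical values and $\infty$. A point of $B\setminus\Sigma$ is an ordering of a fiber of $\phi_0$. Let $z,w:B\to\PP^1$ be the first two points of the ordering. We set
$$X=\{(x_1,\dots,x_g)\in(B\setminus\Sigma)^g:\text{ the $2g$ points }z(x_i),w(x_i)\text{ are distinct}\}.$$
There is a morphism $\mu:X\to Y$ given by $z_i=z(x_i)$ and $w_i=w(x_i)$.

\begin{lem}\label{lift}
The pull-back to $X$ of the surface bundle on $Y$ is induced by a continuous map $X\to\W$.
\end{lem}

\begin{proof}
Put $t_i=\phi_0(z_i)=\phi_0(w_i)$. The function $\phi_0-t_i$ gives coordinates $v$ at $z_i$ and $v'$ at $w_i$. For small $r$ and $0<|\delta_i|\ll r^2$, replace the discs $|v|\le r$ and $|v'|\le r$ by the annulus
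$$\{vv'=\delta_i,\ |v+v'|\le r\},\qquad\phi=t_i+v+v'.$$
It is a double cover of a disc, trivial over the boundary and simply branched at $t_i\pm2\sqrt{\delta_i}$. Doing this for every $i$ produces a point of $\W$. We can choose $r$ and $|\delta_i|$ continuously on $X$, and take $\arg\delta_i=\arg(\phi_0'(z_i)\phi_0'(w_i))$. In terms of $z-z_i$ and $z'-w_i$ the gluing parameters are then positive, as they are over $Y$.
\end{proof}

\begin{prop}\label{transfer}
Let $\mathbb U$ be a tensor power or an exterior power of $\V$, and let $c\in H^m(Y,\mathbb U)$ satisfy $\mu^*c=0$. Then $c$ vanishes on every chain torus of dimension $m$ whose chains have length at most $d-1$.
\end{prop}

The rest of this section is devoted to the proof.

\subsection{Residues}
Let $M$ be a smooth projective variety and $L$ a \emph{hypersurface arrangement} in it. This means a finite union of smooth hypersurfaces which near every point are linear in suitable coordinates. A \emph{stratum} is a connected component of an intersection of these hypersurfaces. For a stratum $S$ of codimension $r$, let $\mathsf A_S$ be the degree $r$ part of the Orlik--Solomon algebra of the hypersurfaces containing $S$.

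We use two facts from \cite[\S3]{Du}. Let $\Omega^\bullet_{\langle M,L\rangle}$ be the sheaf of algebras generated by holomorphic forms and the logarithmic differentials of local equations of the hypersurfaces. First, its hypercohomology is $H^*(M\setminus L)$. Second, there are residue maps
$$\Res:\Omega^r_{\langle M,L\rangle}\longrightarrow\bigoplus_{\operatorname{codim}S=r}\OO_S\otimes\mathsf A_S.$$
They annihilate terms with fewer than $r$ logarithmic factors. They send $h\,d\log l_1\cdots d\log l_r$ to $h|_S\otimes e_1\cdots e_r$, where the $l_i$ are independent local equations, $S$ is their zero locus and the $e_i$ are the corresponding generators.

Let $U$ be a vector space and $\omega=\sum d\log h_k\otimes N_k$, where the $h_k$ are units on $M\setminus L$ and the $N_k$ are commuting nilpotent endomorphisms of $U$. Then $d+\omega$ is a flat connection; call its local system $\mathbb U$. For strata $S\subset S'$ whose dimensions differ by one, multiplication by $\sum_{H\supset S}e_H\otimes\Res_H\omega$ gives a map
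$$\omega_{S,S'}:\mathsf A_{S'}\otimes U\to\mathsf A_S\otimes U.$$

\begin{lem}\label{res}
Let $\eta$ be a $U$-valued $m$-form which is a linear combination of products of logarithmic differentials of units, with $\omega\wedge\eta=0$. Suppose that its class in $H^m(M\setminus L,\mathbb U)$ is zero. Then there are constants $b_{S'}\in\mathsf A_{S'}\otimes U$, one for each stratum of codimension $m-1$, such that
$$\Res_S\eta=\sum_{S'\supset S}\omega_{S,S'}(b_{S'})$$
for all strata $S$ of codimension $m$.
\end{lem}

\begin{proof}
Filtering $U$ by a flag which is stable under the $N_k$, we see that $(\Omega^\bullet_{\langle M,L\rangle}\otimes U,d+\omega)$ computes $H^*(M\setminus L,\mathbb U)$. The exterior derivative does not increase the number of logarithmic factors, so $\Res\circ\, d=0$. Hence $\Res$ is a morphism to the complex of sheaves
$$\mathcal K^r=\bigoplus_{\operatorname{codim}S=r}\OO_S\otimes\mathsf A_S\otimes U,$$
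whose differential is given by restriction of functions and the maps $\omega_{S,S'}$. Thus $\Res\eta$ is zero in the hypercohomology of $\mathcal K^\bullet$.

Resolve each $\OO_S$ by its Dolbeault complex. Since $S$ is smooth and projective, the conjugates of holomorphic $s$-forms are $\bar\partial$-closed and map isomorphically onto $H^s(S,\OO_S)$. They are also stable under restriction to smaller strata. So they form a quasi-isomorphic subcomplex of the resulting double complex, and $\bar\partial$ vanishes on it. This subcomplex is the direct sum of its rows $s=0,1,2,\dots$. The residues of $\eta$ are constants and lie in the row $s=0$. They are therefore a coboundary in that row.
\end{proof}

We apply this with $M=B^g$. The complement of $X$ consists of the hypersurfaces $x_i=\sigma$ for $\sigma\in\Sigma$, and of those graphs $x_k=x_i\tau$, with $\tau\in S_d$, on which two feet coincide. Choose coordinates on $B$ which linearize the stabilizers and are compatible along orbits. All these hypersurfaces then become linear, so they form an arrangement.

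\subsection{Forests}
The algebra $\mathsf A^*$ generated by the forms $d\log(u-u')$, where $u,u'$ are feet, maps isomorphically onto $H^*(Y)$. It decomposes as $\bigoplus_\Pi\mathsf A_\Pi$ over the partitions $\Pi$ of the set of feet \cite{OT}. A nonzero monomial lies in $\mathsf A_\Pi$ when its pairs $\{u,u'\}$ generate the equivalence relation $\Pi$. Its degree is the \emph{rank} $2g-|\Pi|$.

Associate with $\Pi$ the graph whose vertices are the blocks and whose edges are the handles. Each edge joins the blocks containing its two feet.

\begin{dfn}
The partition $\Pi$ is \emph{admissible} if this graph is a forest in which every tree has at most $d$ vertices. In that case $\CS(\Pi)$ is the set of strata of $B^g$ at whose general point no coordinate lies in $\Sigma$ and the feet coincide exactly as prescribed by $\Pi$.
\end{dfn}

A refinement of an admissible partition is admissible. Let $G=(S_{d-2})^g$ act on $B^g$ by reordering the last $d-2$ points in each factor. This action preserves the feet and the arrangement.

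\begin{lem}\label{strata}
Let $\Pi$ be admissible.
\begin{enumerate}
\item The set $\CS(\Pi)$ is a single $G$-orbit.
\item For $S\in\CS(\Pi)$, pull-back by $\mu$ identifies the Orlik--Solomon algebra of $Y$ at $\Pi$ with that of $X$ at $S$. In particular $\mathsf A_\Pi=\mathsf A_S$. The strata containing $S$ correspond to the refinements $\Pi'$ of $\Pi$, and the one corresponding to $\Pi'$ lies in $\CS(\Pi')$.
\end{enumerate}
\end{lem}

\begin{proof}
At a point of $(B\setminus\Sigma)^g$ with coincidence pattern $\Pi$, the values $t_i=\phi_0(z_i)$ are local coordinates. If $u,u'$ are feet of handles $i,k$ lying in one block, then $u-u'$ is a unit times $t_i-t_k$. All other differences of feet are units. Since the graph is a forest, the spans of the forms $t_i-t_k$ belonging to the different blocks are linearly independent. So the local arrangement is the product of the braid arrangements of the blocks, just as for $Y$. This proves (2).

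It follows that a member of $\CS(\Pi)$ is a product, over the trees, of curves $\{(x\tau_i)_i:x\in B\}$, where $i$ runs over the edges of the tree. Here we use that $B$ is connected. The pairs $(\tau_i(1),\tau_i(2))$ must give an injective labeling of the vertices of the tree by $1,\dots,d$. Such labelings exist, and $S_d$ permutes them transitively. Replacing all $\tau_i$ by $\tau\tau_i$ does not change the curve, so we may fix the labeling. Each $\tau_i$ is then determined up to right multiplication by $S_{d-2}$. This proves (1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{transfer}]
The monodromy over $Y$ fixes the classes of the $g$ tubes, which span a Lagrangian subspace. It therefore lies in an abelian unipotent group. So $\mathbb U$ is given by a connection $d+\omega$ as above, with $\omega\in\mathsf A^1\otimes\operatorname{End}U$. Filtering $U$ shows that the complex $(\mathsf A^*\otimes U,\omega\wedge)$ computes $H^*(Y,\mathbb U)$. Represent $c$ by a cocycle $\eta=\sum\eta_\Pi$ in it.

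Apply Lemma \ref{res} to $\mu^*\eta$. Let $\Pi$ be admissible of rank $m$ and $S\in\CS(\Pi)$. By Lemma \ref{strata}(2) the equation at $S$ reads
\begin{equation}\label{bal}
\eta_\Pi=\sum_{\Pi'}\big(\omega\wedge b_{S'}\big)_\Pi.
\end{equation}
Here $\Pi'$ runs over the refinements of $\Pi$ of rank $m-1$, and $S'\in\CS(\Pi')$ is the stratum containing $S$. The map $S\mapsto S'$ is equivariant between transitive $G$-sets, so it is surjective with fibers of equal size. For each admissible $\Pi'$ of rank $m-1$, let $b_{\Pi'}$ be the mean of the $b_{S'}$ over $\CS(\Pi')$, and put $b=\sum b_{\Pi'}$. Averaging \eqref{bal} over $\CS(\Pi)$ gives $\eta_\Pi=(\omega\wedge b)_\Pi$. After replacing $\eta$ by $\eta-\omega\wedge b$, we may assume that $\eta_\Pi=0$ for every admissible $\Pi$.

Now restrict to $T_\epsilon$. By \eqref{torus}, the form $d\log(u-z_i)$ equals $2\pi\sqrt{-1}\,d\vartheta_i+O(\epsilon)$ if $u$ is a foot of a later handle in the chain of $i$. Every other generator of $\mathsf A^1$ restricts to $O(\epsilon)$. So a monomial of degree $m$ is $O(\epsilon)$ unless it has exactly one factor of the first kind for each angle $\vartheta_i$. For such a monomial, a chain of length $n$ gives a connected graph with $n$ edges and $2n-(n-1)=n+1$ vertices. This is a tree, and $n+1\le d$, so the partition of the monomial is admissible. We conclude that $\eta|_{T_\epsilon}=O(\epsilon)$.

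The monodromy on $T_\epsilon$ is trivial by Lemma \ref{CF}. Hence $\Phi=\exp(\int\omega)$ is single valued on the union of the tori $T_\epsilon$, and it trivializes the connection there. The restriction of $c$ is the vector $\int_{T_\epsilon}\Phi\eta$, which does not depend on $\epsilon$. By nilpotence, $\Phi$ grows at most like a power of $|\log\epsilon|$. Letting $\epsilon$ tend to zero shows that the vector is zero.
\end{proof}

\section{The tautological ring of $\J$}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Q$ be a nonzero linear combination of standard monomials. We show that its class in $H^*(\J)$ is nonzero. We may assume that $Q$ is homogeneous, of level $m$ and fiber degree $i$. Choose a monomial of $Q$ with the largest number of factors. Take a chain of length $n$ for each factor $p_n$ and a chain of length $n+1$ for each factor $q_n$. These lengths are at most $d-1$. Their sum is the weight of the monomial, which is at most $g$. Let the remaining handles be chains of length one. The resulting chain torus has dimension $m$.

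By Lemmas \ref{tri} and \ref{CF}, the class of $Q$ in $H^m(Y,\wedge^i\V)$ is nonzero on this torus. By Proposition \ref{transfer} it is nonzero on $X$, and by Lemma \ref{lift} it is nonzero on $\W$.

The standard monomials are thus independent in cohomology. By Proposition \ref{upper}, the surjections of $\CP/N$ onto $R^*(\J)$ and of $R^*(\J)$ onto its image in $H^*(\J)$ are both bijective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Hilb}]
The series counts standard monomials, with the factor $(1-t)^{-1}$ accounting for unused weight. If $d=2$ or $g=1$, the ring is $\QQ[\theta]/(\theta^{g+1})$. Otherwise $q_1\ne0$, so the ideal of classes of positive level meets the socle. The socle also contains $\theta^g$, which has level zero.
\end{proof}

\begin{ex}
For $d=3$ and $g=4$ the ring has dimension $14$. A basis is
$$\theta^a\ \ (a\le4),\qquad \theta^ap_2,\ \theta^aq_1\ \ (a\le2),\qquad p_2^2,\ \ p_2q_1,\ \ q_1^2.$$
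\end{ex}

\section{Products of the universal curve}

The three projectors of Section 2 decompose $R^*(\CC^n)$. For each subset of the markings with $m$ elements we get $2^{n-m}$ copies of
$$T_m=\pi_1^{\otimes m}R^*(\CC^m).$$
A class of codimension $k$ in $T_m$ has level $j=2k-m$, and its cohomology class lies in $H^j(\W,\V^{\otimes m})$. Write $T^j_m$ for the level $j$ part.

Put $\Gamma'_n=\pi_1^{\otimes n}(K\cdot\Delta_n)$. We have $\Gamma_n=\pi_*(b_{0,1}\cdots b_{0,n})$, where $\pi$ forgets $x_0$. The push-forward of $b_{0,1}^2$ along $x_1$ is $-K-2o$. Hence restricting $\Gamma_{n+2}$ to a diagonal and forgetting the doubled point gives $-\Gamma'_n$, and so $\Gamma'_n=0$ for $n>d-2$. The cohomology classes of $\Gamma_n$ and $\Gamma'_n$ are nonzero multiples of $p_{n-1}$ and $q_n$, viewed as alternating tensors.

By Lemma \ref{K2}, every tautological monomial is a multiple of a product of disjoint diagonals, each multiplied by $1$, $K$ or $o$. So $T_m$ is spanned by products indexed by \emph{marked partitions} of $\{1,\dots,m\}$, with blocks of two kinds:
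\begin{itemize}
\item an unmarked block of size $2\le n\le d$ stands for $\Gamma_n$ and has level $n-2$;
\item a marked block of size $1\le n\le d-2$ stands for $\Gamma'_n$ and has level $n$.
\end{itemize}
The blocks of level zero are the classes $b_{i,k}$. Let $P^j_m$ be the permutation representation of $S_m$ on the marked partitions of total level $j$ which have no block of level zero. It vanishes for $m>3j$. Let $V^{\langle m\rangle}\subset V^{\otimes m}$ be the space of traceless tensors. The formula promised in Theorem \ref{B} is
\begin{equation}\label{Tn}
T^j_n\cong\bigoplus_{m\le3j}\Hom_{\Sp(V)}\big(V^{\langle m\rangle},V^{\otimes n}\big)\otimes_{S_m}P^j_m\qquad(3j\le g),
\end{equation}
where $V$ is taken with rational coefficients. The indexing by set partitions follows Kawazumi and Morita \cite{KM}, and the reduction to traceless tensors follows \cite{PTY}.

\begin{proof}[Proof of Theorem \ref{B}]
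Pull back $\theta^{g+1}=0$ along $(x_i)\mapsto\sum n_i(x_i-o)$ and take the coefficient of $n_1\cdots n_{2g+2}$. This gives the degree $g+1$ relation of \cite{T},
$$\sum b_{i_1,i_2}\cdots b_{i_{2g+1},i_{2g+2}}=0,$$
where the sum is over all perfect matchings. Products of classes $b_{i,k}$ along matchings act as correspondences between the spaces $T^j_m$, and they compose as Brauer diagrams with parameter $-2g$. By the fundamental theorems of symplectic invariant theory, the relation above says that $V^{\otimes m}\mapsto T^j_m$ extends to a linear functor $F$ on representations of $\Sp(V)$. The cycle class map is a natural transformation $F(U)\to H^j(\W,\mathbb U)$. By semisimplicity and Weyl's construction,
$$F(U)=\bigoplus_m\Hom_{\Sp(V)}(V^{\langle m\rangle},U)\otimes_{S_m}F(V^{\langle m\rangle}).$$
Here $F(V^{\langle m\rangle})$ is $T^j_m$ modulo the partitions with a block of level zero, so it is a quotient of $P^j_m$. It remains to show that a nonzero $Q\in P^j_m$ is not cohomologous to a combination $Q'$ of such partitions.

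Choose a partition in $Q$ with the largest number of blocks. To each block we assign its own handles, and to each index in the block a vector of $V$, in the notation of Lemma \ref{CF}.
\begin{itemize}
\item For an unmarked block of size $n\ge3$, take a chain of length $n-1$ and one extra handle with basis $\alpha_n,\beta_n$. Take the vectors $\beta_1,\dots,\beta_{n-2}$, $\beta_{n-1}+\beta_n$, $\alpha_{n-1}-\alpha_n$.
\item For a marked block of size $n$, take a chain of length $n+1$ and the vectors $\beta_1,\dots,\beta_n$.
\end{itemize}
A block of level $h$ uses at most $3h$ handles, so $g\ge 3j$ handles suffice. The extra and unused handles are chains of length one. All chains have length at most $d-1$, and the torus has dimension $j$.

Integrate over this torus and pair with the chosen vectors. The vectors are mutually orthogonal, so $Q'$ gives zero. By \eqref{add}, a partition gives a nonzero value only if it refines the chosen one. For a partition in $Q$ this means that it has the same blocks. The levels of these blocks must then equal the dimensions of the corresponding tori, so the markings agree as well. By Lemma \ref{CF} the chosen partition does give a nonzero value. Thus $Q-Q'$ is nonzero on the torus, and it is nonzero on $\W$ by Proposition \ref{transfer} and Lemma \ref{lift}.
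\end{proof}

\section{The very general trigonal curve}

When $d=3$ we can replace the chain tori by tori which lie in $\W$ and avoid any given divisor.

\begin{proof}[Proof of Theorem \ref{C}]
The space $\W$ is irreducible \cite{K}, and $R^*(\J)$ is countable. A cycle which vanishes on a very general fiber vanishes over a dense open subset, by the usual spreading argument. So it is enough to show that a nonzero combination $Q$ of standard monomials has a nonzero cohomology class over every dense Zariski open subset $\W^\circ\subset\W$. Choose a monomial of $Q$ with the largest number of factors.

We use the surgery of Lemma \ref{lift}. For each factor $p_2$ or $q_1$, choose a regular value $t$ of $\phi_0$ and number the three sheets near it. Join sheets $1$ and $2$ over $t$ with parameter $\nu^2\delta$. Join sheets $1$ and $3$ over $t+\nu$ with parameter $\nu^2\delta'$. Here $\nu,\delta,\delta'$ are small and nonzero, and different factors use different values $t$. Add fixed handles over further values until the genus is $g$. Since the monomial is standard, there is at least one fixed handle for each factor $p_1$.

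Rotating all the triples $(\nu,\delta,\delta')$ gives a torus in $\W$. We can arrange that it lies in $\W^\circ$. Indeed, on the complement of $\W^\circ$ the critical values satisfy a nontrivial symmetric polynomial equation. For a general choice of $\phi_0$ and of the fixed parameters, this becomes a nonzero polynomial in the triples. Such a polynomial has no zero on a torus whose radii decrease sufficiently fast.

The bundle over this torus is a connected sum of constant pieces of genus one and of one piece of genus two for each triple. The monodromy of a genus two piece is generated by the Dehn twists about three curves $c_1,c_2,c_3$. They are the cores of the two tubes and the circle on sheet $1$ which surrounds both feet. These curves are nonseparating and bound a pair of pants which does not contain $o$. Orient them so that $\sum[c_i]=0$.

We claim that $q_1$ is nonzero on this piece. The first cohomology, with coefficients in $V$, of the genus two mapping class group with one boundary component has dimension one \cite{Mo}. The class $q_1$ is nonzero in it by Lemma \ref{CF}. A framing of the surface defines a cocycle whose value on the twist about $c$ is $\operatorname{wind}(c)[c]$, where $\operatorname{wind}$ is the winding number \cite{Tr}. The value of a coboundary is of the form $\langle v,c\rangle[c]$. We have $\sum\langle v,c_i\rangle=0$, whereas $\sum\operatorname{wind}(c_i)=\pm1$ by the Poincar\'e--Hopf theorem. So the cocycle is nontrivial on our piece, and the claim follows.

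Since $q_1=\D p_2$, the class $p_2$ is nonzero on this piece too. The class $p_1$ is nonzero on a constant piece of genus one. Lemma \ref{tri} now shows that $Q$ is nonzero over $\W^\circ$.
\end{proof}

\section{Concluding remarks and further directions}

Our results answer Tavakol's question only in the presence of a total ramification point. Without one, the fiber of $\phi$ contributes further generators to the tautological ring, and we have not determined their relations. For $d\ge3$ we have not described $R^*(\CC^n)$ in levels above $g/3$. We also do not know whether Theorem \ref{C} holds for all $d$. The proof of Proposition \ref{transfer} depends on cancellation between different strata, and this may be destroyed by removing further divisors.

On $M_{g,1}$ the class $K^2$ does not vanish in general, and the tautological ring of the universal Jacobian contains the kappa classes. The completeness of the $\mathfrak{sl}_2$ relations there \cite{Y1} is closely tied to the Faber--Zagier conjecture; see \cite{Pi} for the status of the latter. We do not settle either problem, since kappa classes of positive degree vanish on all the families used here.

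\end{document}
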